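\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[left=30mm, right=30mm, top=20mm, bottom=20mm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{rkintro}{Remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\Jaff}{J_{\mathrm{aff}}}
\newcommand{\Jind}{J_{\mathrm{ind}}}
\newcommand{\Jsph}{J_{\mathrm{sph}}^{w}}
\newcommand{\Jperp}{J^{\perp}}
\DeclareMathOperator{\supp}{supp}
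\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\nub}{nub}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Rt}{Rt}

\numberwithin{equation}{section}

\begin{document}

\title{Heights of roots and the nub in maximal Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nub of an element $g$ of a totally disconnected locally compact group is the intersection of the closures of the contraction groups of $g$ and $g\inv$. Bischof and Marquis have determined it for all elements of maximal Kac--Moody groups over finite fields.

We give a short proof of their theorem in full generality. It rests on two computations with heights of roots and makes no use of tidy subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The structure theory of totally disconnected locally compact (tdlc) groups founded by G.~Willis \cite{Wi94} studies an element $g$ of such a group $G$ through the dynamics of conjugation by $g$. Two of its basic objects are the \emph{contraction group} and the \emph{nub},
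\[ \con(g)=\{x\in G \mid g^mxg^{-m}\to 1 \text{ as } m\to+\infty\}, \qquad \nub(g)=\overline{\con(g)}\cap\overline{\con(g\inv)}. \]
The nub is also the intersection of the subgroups tidy for $g$, and it is trivial exactly when $\con(g)$ is closed (see \cite{BW04} and \cite[Remark~3.1(d)]{Wi14}).

Completions of Kac--Moody groups over finite fields are a rich source of nontrivial nubs. Baumgartner, Ramagge and R\'emy \cite{BRR08} found real root groups contracted by both $g$ and $g\inv$. Marquis \cite[Lemma~5.1]{Ma14a} proved that, in indefinite type, the nub of a Coxeter element contains all positive imaginary root groups. Bischof and Marquis \cite{BM25} then computed the nub of every element. Our purpose is to give a simpler proof of their result.

Let $A=(a_{ij})_{i,j\in I}$ be any generalized Cartan matrix, let $k$ be any finite field, and let $G=\mathfrak G^{\mathrm{pma}}_A(k)$ be the associated maximal Kac--Moody group \cite[\S8.5]{Ma18}. Write $(B,N)$ for its BN-pair, $W$ for its Weyl group and $\Delta=\Delta^+\sqcup\Delta^-$ for its root system. The symbol $\tw$ stands for an arbitrary lift of $w\in W$ to $N$. For a closed set $\Psi\subseteq\Delta^+$, let $U_\Psi$ be the closed subgroup generated by the root groups $U_\alpha$ with $\alpha\in\Psi$. For $M\subseteq I$, let $\Delta(M)$ be the set of roots with support in $M$.

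An element $w\neq1$ of $W$ is \emph{straight} if $\ell(w^m)=m\ell(w)$ for all $m\in\NN$. Its support $J\subseteq I$ is then the union of an affine part $\Jaff$ and an indefinite part $\Jind$, according to the types of its components. Let $\Jperp$ be the set of $i\in I$ with $a_{ij}=0$ for all $j\in J$. Among the finite parabolic subgroups of $W_{\Jind}$ normalized by $w$ there is a largest one, $P_w$ (Proposition~\ref{prop:Pw}). One calls $w$ \emph{standard} if $P_w=W_{\Jsph}$ for a subset $\Jsph\subseteq\Jind$. Finally, put
\[ \Delta_{w\pm}=\{\alpha\in\Delta^+\mid w^{\pm m}\alpha\in\Delta^- \text{ for some } m\in\NN\}. \]

\begin{thmintro}[Bischof--Marquis]\label{thm:A}
If $w\in W$ is straight and standard, with support $J$, then
\[ \nub(\tw)=U_{K(w)},\qquad K(w)=\Delta^+\setminus\big(\Delta_{w+}\cup\Delta_{w-}\cup\Delta(\Jperp\cup\Jaff\cup\Jsph)\big). \]
If $g\in G$ is not topologically periodic, then $\nub(g)=h\nub(\tw)h\inv$ for some $h\in G$ and some straight and standard $w\in W$.
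\end{thmintro}

We obtain the formula from the following one, which does not distinguish between real and imaginary roots or between types of diagrams.

\begin{thmintro}\label{thm:B}
Let $w\in W$ be straight, and let $\Omega(w)$ be the union of the infinite $\la w\ra$-orbits that are contained in $\Delta^+$. Then $\Omega(w)$ is closed and $\nub(\tw)=U_{\Omega(w)}$.
\end{thmintro}

The proof has two main steps. First, if $x\in U_{\Delta^+}$ is contracted by $\tw$, then $\height(w^m\alpha)\to+\infty$ for every root $\alpha$ in the normal form of $x$. This condition on $x$ is closed, and Theorem~\ref{thm:B} follows in a few lines. Second, suppose that $w^m$ fixes a vector $\lambda$ whose $W_J$-orbit is nonnegative, and let $\beta\in\Delta^+\cap w\Delta^-$. In the identity
\[ w^{mz}r_\beta\lambda=\lambda-\la\lambda,\beta^\vee\ra\,w^{mz}\beta\qquad(z\in\ZZ), \]
the left side has nonnegative height, whereas the height of $w^{mz}\beta$ is unbounded in both directions. So $\la\lambda,\beta^\vee\ra=0$, and hence all of $W_J$ fixes $\lambda$. This gives both the existence of $P_w$ and the equality $\Omega(w)=K(w)$.

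\begin{rkintro}
In \cite{BM25}, the upper bound for the nub comes from a computation of the scale, the construction of tidy subgroups, and Willis' theorem that the nub has no proper relatively open stable subgroup. The lower bound treats real and imaginary roots separately, using normalizers of parabolic subgroups, Selberg's lemma, the cyclic shift theorem of \cite{Ma14b} and parallel residues. The reduction to straight and standard elements relies on \cite{BPR19} and \cite[Theorem~C]{Ma23}. None of these ingredients is needed here. We use only the general facts on roots, root groups and the Davis realization listed in Section~\ref{sec:prelim}. On the other hand, the method of \cite{BM25} also bounds the nub in completions of arbitrary RGD systems with finite root groups, which we do not consider.
\end{rkintro}

\begin{rkintro}
Several ideas below come from earlier work. The contraction of root groups by growth of heights is \cite[Theorem~C(2)]{Ma14a}. Lemma~\ref{lem:key} extends \cite[Lemma~3.4]{Ma14a}, where Coxeter elements are treated by a matrix computation, and it ends with the same appeal to \cite[Theorem~4.3]{Kac90}. Comparing periodic roots with roots that change sign goes back to Krammer \cite[\S5.8]{Kr09}, and the limit in Lemma~\ref{lem:periodic} is a limit root as in \cite{HLR14}. In Section~\ref{sec:reduction} we move an axis into the fundamental apartment as in \cite{BRR08}, discard a compact error as in \cite[Lemma~3.5]{BW04} and \cite[\S4]{BM25}, and obtain straightness from a generic point of an axis as in \cite[\S4]{Ma14b}.
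\end{rkintro}

We also record two consequences, the first of which is in \cite{BM25}.

\begin{corintro}\label{cor:C}
\leavevmode
\begin{enumerate}
\item For every $g\in G$, the group $\con(g)\cap\con(g\inv)$ is dense in $\nub(g)$.
\item For every $w\in W$, the group $\nub(\tw)$ is topologically generated by the root groups $U_\alpha$ such that $\height(w^z\alpha)\to+\infty$ as $|z|\to\infty$.
\end{enumerate}
\end{corintro}

\subsection*{Overview}

Section~\ref{sec:prelim} states the background that we use. Section~\ref{sec:periodic} identifies the roots with a finite orbit under a straight element. Section~\ref{sec:reduction} passes from arbitrary elements of $G$ to straight and standard elements of $W$. Section~\ref{sec:nub} proves Theorem~\ref{thm:B}, independently of Sections~\ref{sec:periodic} and~\ref{sec:reduction}, and then deduces Theorem~\ref{thm:A} and Corollary~\ref{cor:C}.

\section{Preliminaries}\label{sec:prelim}

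Our general references are \cite{Kac90} for root systems, \cite{Ma18} for Kac--Moody groups, and \cite{AB08} for Coxeter groups and buildings.

\subsection{Contraction groups}\label{subsec:con}

Directly from the definition, $\con(hgh\inv)=h\con(g)h\inv$ and $\con(g^m)=\con(g)$ for $m\geq1$. The same then holds for nubs; in particular, $g$ normalizes $\nub(g)$. The element $g$ is \emph{topologically periodic} if $\overline{\la g\ra}$ is compact, in which case $\con(g)=\{1\}$ \cite[Lemma~3.5]{BRR08}.

\subsection{Roots and the Weyl group}

Let $V$ be the real vector space with the simple roots $\alpha_i$ ($i\in I$) as a basis, and let $V_+=\sum_i\RR_{\geq0}\alpha_i$. A vector $\lambda=\sum_i\lambda_i\alpha_i$ has \emph{height} $\height(\lambda)=\sum_i\lambda_i$ and \emph{support} $\supp(\lambda)=\{i\mid\lambda_i\neq0\}$. Let $\Phi$ be the set of real roots. The reflection attached to $\beta\in\Phi$ is $r_\beta\colon\lambda\mapsto\lambda-\la\lambda,\beta^\vee\ra\beta$, and it determines $\beta$ up to sign. Our convention is $\la\alpha_i,\alpha_j^\vee\ra=a_{ji}$. We write $s_i=r_{\alpha_i}$ and $W_M=\la s_i\mid i\in M\ra$, and we call $M\subseteq I$ \emph{spherical} if $W_M$ is finite. The \emph{support} of $w\in W$ is the smallest $J$ with $w\in W_J$. The conjugates of the groups $W_M$ are the \emph{parabolic subgroups}.

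Roots have connected support, and only finitely many have a given height. For $\beta\in\Phi$ we have $r_\beta\in W_M$ if and only if $\beta\in\Delta(M)$. If $M$ is spherical, then $\Delta(M)$ is a finite subset of $\Phi$. We also need the following classical facts.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R:inv} If $w=s_{i_1}\cdots s_{i_d}$ is reduced, then $\Delta^+\cap w\Delta^-$ consists of the $d$ distinct real roots $s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$, $1\leq t\leq d$ \cite[Exercise~4.33]{Ma18}. They lie in $\Delta(J)$ for $J=\supp(w)$, and their reflections $s_{i_1}$, $s_{i_1}s_{i_2}s_{i_1},\dots$ generate $W_J$.

\item\label{R:type} A connected non-spherical $L\subseteq I$ is of affine or indefinite type. Put $A_L=(a_{ij})_{i,j\in L}$. If $u\in\RR^L$ satisfies $u\geq0$ and $A_Lu\geq0$, then $A_Lu=0$, and in the indefinite case $u=0$ \cite[Theorem~4.3 and Proposition~4.9]{Kac90}.

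\item\label{R:aff} If $L$ is of affine type, then $W_L$ fixes a positive root $\delta\in\Delta(L)$ and acts on $(\bigoplus_{i\in L}\RR\alpha_i)/\RR\delta$ through a finite group \cite[Theorem~5.6 and \S6.5]{Kac90}.

\item\label{R:pc} Every subgroup of a Coxeter group of finite rank lies in a smallest parabolic subgroup, its \emph{parabolic closure}. The parabolic closure of a finite subgroup is finite (see \cite[Chapter~2]{AB08} and \cite[\S3]{Kr09}). In particular, finite subgroups have bounded order.
\end{enumerate}

\subsection{Straight elements}

The ``only if'' part of the next criterion is \cite[Lemma~3.2]{Ma14a}.

\begin{lemma}\label{lem:sign}
An element $w\neq1$ of $W$ is straight if and only if, for each $\alpha\in\Delta$, the sequence $(w^z\alpha)_{z\in\ZZ}$ changes sign at most once.
\end{lemma}
\begin{proof}
Counting inversions by \ref{R:inv} gives, for $a,b\in\NN$,
\[ \ell(w^a)+\ell(w^b)-\ell(w^{a+b})=2\,\big|\{\alpha\in\Delta^+\mid w^a\alpha\in\Delta^-,\ w^{a+b}\alpha\in\Delta^+\}\big|. \]
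The left side vanishes for all $a,b$ exactly when $w$ is straight. Since $\Delta^-=-\Delta^+$, the right side vanishes for all $a,b$ exactly when no sequence $(w^z\alpha)$ changes sign twice.
\end{proof}

Let $w$ be straight with support $J$, and write $w=\prod_Lw_L$, where $L$ runs over the components of $J$ and $w_L\in W_L$. Length is additive over the components, so each $w_L$ is straight. Thus no $L$ is spherical, and $J=\Jaff\sqcup\Jind$ as claimed in the introduction.

\subsection{Maximal Kac--Moody groups}

A set $\Psi\subseteq\Delta^+$ is \emph{closed} if every root that is a sum of two of its elements belongs to it. Put $U=U_{\Delta^+}$. After fixing an ordered homogeneous basis $\mathcal B$ of the integral form of the positive part of the Kac--Moody algebra, one can write each $x\in U$ uniquely as a product $\prod_{b\in\mathcal B}[\exp](x_bb)$ of twisted exponentials, with $x_b\in k$. Let $\Rt(x)\subseteq\Delta^+$ be the set of degrees of the $b$ with $x_b\neq0$. The following properties belong to the construction of $G$.

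\begin{enumerate}[label=(G\arabic*)]
\item\label{G:form} For closed $\Psi$ we have $U_\Psi=\{x\in U\mid\Rt(x)\subseteq\Psi\}$, so that $U_\Psi\cap U_{\Psi'}=U_{\Psi\cap\Psi'}$. If $\Delta^+\setminus\Psi$ is closed as well, then $U=U_{\Delta^+\setminus\Psi}\,U_\Psi$. For $\alpha\in\Delta^+$ we have $U_\alpha=U_{\Delta^+\cap\NN\alpha}$. See \cite[Proposition~3.2 and Lemme~3.3]{Ro16}, or \cite[Theorem~8.51 and Lemma~8.58]{Ma18}.

\item\label{G:top} The group $U$ is compact and open. The groups $U_{\Psi(r)}$, where $r\geq1$ and $\Psi(r)=\{\alpha\in\Delta\mid\height(\alpha)\geq r\}$, form a basis of identity neighborhoods \cite[\S8.5]{Ma18}.

\item\label{G:conj} We have $\tw U_\alpha\tw\inv=U_{w\alpha}$ for $\alpha\in\Phi\cup\Delta^+$. Hence $\tw U_\Psi\tw\inv=U_{w\Psi}$ if $\Psi\subseteq\Delta^+$ is closed and $w\Psi\subseteq\Delta^+$. See \cite[1.6]{Ro16} and \cite[Theorem~C(1)]{Ma14a}.

\item\label{G:opp} The group $U^-=\la U_\alpha\mid\alpha\in\Phi\cap\Delta^-\ra$ meets $U$ trivially \cite[Theorem~8.78]{Ma18}.
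\end{enumerate}

\subsection{The Davis realization}

Let $X$ be the Davis realization of the building of $(B,N)$, with fundamental apartment $\Sigma$ and closed fundamental chamber $c$. It is a complete $\mathrm{CAT}(0)$ space on which $G$ acts by isometries (see \cite{Da98} and \cite[Chapters~6 and~12]{AB08}). An \emph{axis} of an isometry is a geodesic line on which it acts as a nontrivial translation. The following facts are used only in Section~\ref{sec:reduction}.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D:ss} Point stabilizers in $G$ are compact and open. Each element of $G$ has a fixed point or an axis \cite{Br99}.

\item\label{D:apt} The apartment $\Sigma$ is closed and convex, and $N$ acts on it through $W$. Each geodesic segment lies in a $G$-translate of $\Sigma$. Each $g\in G$ agrees on $\Sigma\cap g\inv\Sigma$ with an element of $N$. (For the last point, compose $g$ with a type-preserving isomorphism $g\Sigma\to\Sigma$ fixing $g\Sigma\cap\Sigma$.)

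\item\label{D:wall} We have $\Sigma=Wc$, and the stabilizer in $W$ of a point of $c$ is $W_M$ for a spherical $M$. For $\alpha\in\Phi$, the fixed set $\partial\alpha$ of $r_\alpha$, called its \emph{wall}, separates $\Sigma$ into two sides. The sign of $v\alpha$ records the side on which the chamber $v\inv c$ lies. A geodesic line in $\Sigma$ that is not contained in a wall meets it at most once \cite[Lemma~3.4]{NV02}.

\item\label{D:fix} A finite subgroup of $W$ has a nonempty closed convex fixed set in $\Sigma$. If $w\in W$ has infinite order, then each nonempty closed convex $w$-invariant subset of $\Sigma$ contains an axis of $w$ \cite[II.2.8, II.6.2 and II.6.8]{BH99}.
\end{enumerate}

\section{Periodic roots of straight elements}\label{sec:periodic}

In this section $w\in W$ is straight and $J=\supp(w)$. A vector of $V$ is \emph{periodic} if its $\la w\ra$-orbit is finite. The periodic vectors form a linear subspace. If a root $\alpha$ is not periodic, then the roots $w^z\alpha$ are pairwise distinct, so $|\height(w^z\alpha)|\to\infty$ as $|z|\to\infty$.

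\begin{lemma}\label{lem:key}
If $\lambda\in V$ is periodic and $W_J\lambda\subseteq V_+$, then $\supp(\lambda)\subseteq\Jperp\cup\Jaff$.
\end{lemma}
\begin{proof}
Choose $m\geq1$ with $w^m\lambda=\lambda$, and let $\beta\in\Delta^+\cap w\Delta^-$. By Lemma~\ref{lem:sign}, the root $w^z\beta$ is positive for $z\geq0$ and negative for $z<0$. So $\beta$ is not periodic, and $\height(w^z\beta)\to\pm\infty$ as $z\to\pm\infty$. Since $w^{mz}r_\beta\in W_J$, we have
\[ 0\leq\height(w^{mz}r_\beta\lambda)=\height(\lambda)-\la\lambda,\beta^\vee\ra\height(w^{mz}\beta)\qquad\text{for all } z\in\ZZ. \]
This forces $\la\lambda,\beta^\vee\ra=0$. The reflections $r_\beta$ generate $W_J$ by \ref{R:inv}, so $W_J$ fixes $\lambda$. That is, $\sum_{i\in I}a_{ji}\lambda_i=0$ for all $j\in J$.

Let $L$ be a component of $J$ and put $u=(\lambda_i)_{i\in L}\geq0$. Then
\[ (A_Lu)_j=\sum_{i\notin L}|a_{ji}|\lambda_i\geq0\qquad\text{for all } j\in L. \]
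By \ref{R:type}, these sums vanish, and $u=0$ if $L$ is indefinite. As $L$ varies, the first conclusion gives $\supp(\lambda)\subseteq J\cup\Jperp$, and the second gives $\supp(\lambda)\cap\Jind=\varnothing$.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $\Gamma$ be the set of periodic roots in $\Delta(\Jind)$.
\begin{enumerate}
\item Every periodic root lies in $\Gamma$ or in $\Delta(\Jperp\cup\Jaff)$, and $\Gamma\subseteq\Phi$.
\item The set $\Gamma$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\alpha\in\Delta^+$ be periodic and outside $\Delta(\Jperp\cup\Jaff)$. By Lemma~\ref{lem:key}, some element of $W_J$ makes $\alpha$ negative. Hence $\alpha\in\Phi\cap\Delta(J)$ by \ref{R:inv}. Its support is connected, so it lies in $\Jind$.

(2) Otherwise, by compactness, there are distinct positive roots $\gamma_1,\gamma_2,\ldots\in\Gamma$ such that $\gamma_t/\height(\gamma_t)$ converges to a vector $\lambda$. This vector is periodic, has height $1$ and has support in $\Jind$. Each $v\in W$ makes only finitely many $\gamma_t$ negative, so $v\lambda\in V_+$. This contradicts Lemma~\ref{lem:key}.
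\end{proof}

\begin{proposition}\label{prop:Pw}
The group $P_w:=\la r_\alpha\mid\alpha\in\Gamma\ra$ is the largest finite parabolic subgroup of $W_{\Jind}$ normalized by $w$. Moreover, $\Gamma=\{\alpha\in\Phi\mid r_\alpha\in P_w\}$.
\end{proposition}
\begin{proof}
The set $\Gamma$ is the intersection of $\Delta$ with a subspace, so it is stable under its own reflections. Thus the finite set $\{r_\alpha\mid\alpha\in\Gamma\}$ is closed under conjugation by its elements. A word in this set with a repeated letter can be shortened, since $rr_1\cdots r_tr=(rr_1r)\cdots(rr_tr)$. Hence $P_w$ is finite (this is Dietzmann's argument). It is normalized by $w$ because $w\Gamma=\Gamma$.

Let $P\leq W_{\Jind}$ be any finite subgroup normalized by $w$. If $r_\alpha\in P$, then $r_{w^z\alpha}\in P$ for all $z$, and therefore $\alpha\in\Gamma$. For $P=P_w$ this is the last assertion. If $P$ is parabolic, it is generated by reflections, and we get $P\leq P_w$. By \ref{R:pc}, this applies to the parabolic closure of $P_w$ in $W_{\Jind}$. So $P_w$ is itself parabolic.
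\end{proof}

\begin{remark}
Our definitions of ``standard'' and of $\Jsph$ agree with those of \cite{BM25}. Indeed, $P_w$ is the product of the groups $P_{w_L}$ over the components $L$ of $\Jind$. If $|L|=2$, then $w_L$ is a nontrivial translation in an infinite dihedral group, and $P_{w_L}=\{1\}$. The remaining $L$ are the components of $J$ of indefinite Coxeter type, and for them $P_{w_L}$ is the group $P^{\max}_{w_L}$ of \cite{BM25, Ma23}. These references also ask that $w_L$ have minimal length in its conjugacy class and parabolic closure $W_L$. Both conditions hold for all straight elements, by \cite[Lemma~4.1]{Ma14b} and \cite[Proposition~4.2]{CF10}.
\end{remark}

\begin{proposition}\label{prop:Omega}
If $w$ is straight and standard, then $\Omega(w)=K(w)$.
\end{proposition}
\begin{proof}
Both sets consist of roots whose $\la w\ra$-orbit lies in $\Delta^+$. Let $\alpha$ be such a root. We must show that $\alpha$ is periodic if and only if $\supp(\alpha)\subseteq\Jperp\cup\Jaff\cup\Jsph$. Proposition~\ref{prop:Pw} gives $\Gamma=\Delta(\Jsph)$, so the ``only if'' part is Lemma~\ref{lem:periodic}(1).

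Conversely, suppose the inclusion holds. Then the connected set $\supp(\alpha)$ lies in $\Jperp$, in $\Jsph$, or in an affine component $L$ of $J$. In the first case $w\alpha=\alpha$, and in the second $\alpha\in\Gamma$. In the third, $w$ acts on the span of $\Delta(L)$ as $w_L$, so \ref{R:aff} gives $w^m\alpha=\alpha+a\delta$ for some $m\geq1$ and $a\in\RR$. Then $w^{mz}\alpha=\alpha+za\delta$ is positive for all $z\in\ZZ$, whence $a=0$.
\end{proof}

\section{Reduction to straight and standard elements of $W$}\label{sec:reduction}

We pass first from $G$ to $N$, and then to a suitable power and conjugate in $W$.

\begin{lemma}\label{lem:toN}
Let $g\in G$ not be topologically periodic. Then there exist $h\in G$ and $n\in N$, the latter of infinite order in $W$, such that $\con(g^{\pm1})=h\con(n^{\pm1})h\inv$.
\end{lemma}
\begin{proof}
We may replace $g$ by a conjugate. By \ref{D:ss}, it has an axis $\Lambda$, and we may assume that $\Lambda$ contains a point $p\in\Sigma$. Let $G_p$ be the stabilizer of $p$. For a segment $\sigma\subseteq\Lambda$ containing $p$, consider the set
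\[ E_\sigma=\{h\in G_p\mid h\sigma\subseteq\Sigma\}. \]
It is nonempty by \ref{D:apt}: move $\sigma$ into $\Sigma$, then bring the image of $p$ back to $p$ by an element of $N$. It is closed because point stabilizers are open. As $G_p$ is compact, the sets $E_\sigma$ have a common element. After conjugating $g$ by it, we have $\Lambda\subseteq\Sigma$.

By \ref{D:apt}, some $n\in N$ agrees with $g$ on $\Lambda$. Its image in $W$ has infinite order, and $g^z\in G_p\,n^z$ for all $z\in\ZZ$. So, for $x\in G$ and any open normal subgroup $O$ of $G_p$, we have $g^zxg^{-z}\in O$ if and only if $n^zxn^{-z}\in O$. These subgroups $O$ form a basis of identity neighborhoods, and hence $\con(g^{\pm1})=\con(n^{\pm1})$.
\end{proof}

\begin{lemma}\label{lem:straighten}
Every $w\in W$ of infinite order has a positive power that is conjugate to a straight and standard element.
\end{lemma}
\begin{proof}
We freely replace $w$ by positive powers and by conjugates. Among the finite subgroups of $W$ normalized by some positive power of $w$, choose one of maximal order, say $P$; this is possible by \ref{R:pc}. We may assume that $w$ normalizes $P$. By \ref{D:fix}, $w$ has an axis $\Lambda\subseteq\Sigma$ fixed pointwise by $P$.

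There are countably many walls. So by \ref{D:wall} there is a point $p\in\Lambda$ such that every wall through $p$ contains $\Lambda$. After a conjugation we have $p\in c$, and the stabilizer of $p$ is $W_M$ with $M$ spherical. Thus $\Delta(M)$ is the set of real roots whose wall contains $\Lambda$, and $w$ permutes it. Hence $w$ normalizes $W_M\geq P$, and $P=W_M$ by maximality. Passing to a power, we may assume that $w$ fixes $\Delta(M)$ pointwise. It then centralizes $W_M$.

\emph{The element $w$ is straight.} We apply Lemma~\ref{lem:sign}. If $\alpha$ is imaginary or lies in $\Delta(M)$, the sign of $w^z\alpha$ is constant. Let $\alpha\in\Phi\setminus\Delta(M)$. Then $w^z\alpha\notin\Delta(M)$, so the point $w^{-z}p$ of the chamber $w^{-z}c$ is not on $\partial\alpha$. The side on which it lies gives the sign of $w^z\alpha$. These points are arranged in order along $\Lambda$, which meets $\partial\alpha$ at most once. So the sign changes at most once.

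\emph{The element $w$ is standard.} Let $J=\supp(w)$. The roots $\alpha_i$ with $i\in M$ are periodic, so $M\subseteq J\cup\Jperp$ by Lemma~\ref{lem:periodic}(1). Therefore $W_M$ stabilizes $\Delta(\Jind)$. As it centralizes $w$, it also stabilizes $\Gamma$ and normalizes $P_w$. Then $P_wW_M$ is a finite group normalized by $w$, and maximality gives
\[ P_w\leq W_M\cap W_{\Jind}=W_{M\cap\Jind}. \]
The reverse inclusion holds by Proposition~\ref{prop:Pw}.
\end{proof}

Together with \S\ref{subsec:con}, the two lemmas give the following.

\begin{proposition}\label{prop:reduction}
If $g\in G$ is not topologically periodic, then there are $h\in G$ and a lift $\tw$ of a straight and standard $w\in W$ such that $\con(g^{\pm1})=h\con(\tw^{\pm1})h\inv$. \qed
\end{proposition}

\section{The nub of a straight element}\label{sec:nub}

\subsection{Closures of contraction groups inside $U$}

Here $w\in W$ is arbitrary. Since height is additive, the set
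\[ C(w)=\{\alpha\in\Delta^+\mid\height(w^m\alpha)\to+\infty\text{ as }m\to+\infty\} \]
is closed.

\begin{lemma}\label{lem:height}
Let $x\in U$ and $r\geq1$. If $\tw x\tw\inv\in U_{\Psi(r)}$, then $\height(w\alpha)\geq r$ for all $\alpha\in\Rt(x)$.
\end{lemma}
\begin{proof}
The set $\Theta=\Delta^+\cap w\inv\Delta^+$ is closed. So is its complement $\Delta^+\cap w\inv\Delta^-$, which is a finite set of real roots. By \ref{G:form}, we can write $x=x'x''$ with $x'\in U_{\Delta^+\setminus\Theta}$ and $x''\in U_\Theta$. By \ref{G:conj}, $\tw x'\tw\inv\in U^-$ and $\tw x''\tw\inv\in U_{w\Theta}\leq U$. Their product lies in $U$, so $x'=1$ by \ref{G:opp}. Hence
\[ \tw x\tw\inv\in U_{w\Theta}\cap U_{\Psi(r)}=U_{w\Theta\cap\Psi(r)}. \]
Conjugating back, we get $x\in U_{\Theta\cap w\inv\Psi(r)}$, and so $\Rt(x)\subseteq w\inv\Psi(r)$.
\end{proof}

\begin{proposition}\label{prop:con}
For every $w\in W$ we have $\overline{\con(\tw)}\cap U=U_{C(w)}$.
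\end{proposition}
\begin{proof}
If $\alpha\in C(w)$, then $\tw^mU_\alpha\tw^{-m}=U_{w^m\alpha}$ eventually lies in any given $U_{\Psi(r)}$. So $U_\alpha\leq\con(\tw)$ by \ref{G:top}, which proves the inclusion $\supseteq$.

Conversely, let $x\in\con(\tw)\cap U$ and $r\geq1$. For all large $m$ we have $\tw^mx\tw^{-m}\in U_{\Psi(r)}$. By Lemma~\ref{lem:height}, applied to $w^m$, we then have $\height(w^m\alpha)\geq r$ for all $\alpha\in\Rt(x)$. Thus $\Rt(x)\subseteq C(w)$, that is, $x\in U_{C(w)}$. As $U$ is open, $\con(\tw)\cap U$ is dense in $\overline{\con(\tw)}\cap U$. As $U_{C(w)}$ is closed, the inclusion $\subseteq$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $w$ be straight. By Lemma~\ref{lem:sign}, we have $w^mC(w)\subseteq\Delta^+$ for all $m\geq0$, and likewise for $w\inv$. Heights tend to $+\infty$ in both directions along an infinite orbit in $\Delta^+$, so $\Omega(w)=C(w)\cap C(w\inv)$. This set is closed, and Proposition~\ref{prop:con} gives
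\begin{equation}\label{eq:nubU}
\nub(\tw)\cap U=U_{C(w)}\cap U_{C(w\inv)}=U_{\Omega(w)}.
\end{equation}

Now let $x\in\nub(\tw)$. The open set $xU$ meets $\con(\tw)$, so $x=yu$ with $y\in\con(\tw)$ and $u\in\overline{\con(\tw)}\cap U=U_{C(w)}$. We have $\tw^my\tw^{-m}\in U$ for large $m$, and $\tw^mu\tw^{-m}\in U$ for all $m\geq0$ by \ref{G:conj}. So for large $m$, the element $\tw^mx\tw^{-m}$ lies in $\nub(\tw)\cap U=U_{\Omega(w)}$. Since $w\Omega(w)=\Omega(w)$, this group is normalized by $\tw$. Hence $x\in U_{\Omega(w)}$, and with \eqref{eq:nubU} this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:A}}

The first statement follows from Theorem~\ref{thm:B} and Proposition~\ref{prop:Omega}. It shows in particular that $\nub(\tw)$ does not depend on the chosen lift of $w$. The second statement follows from Proposition~\ref{prop:reduction}. \qed

\subsection{Proof of Corollary~\ref{cor:C}}

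(1) If $g$ is topologically periodic, both groups are trivial. Otherwise we may assume by Proposition~\ref{prop:reduction} that $g=\tw$ with $w$ straight. The groups $U_\alpha$ with $\alpha\in\Omega(w)$ topologically generate $\nub(g)$ by Theorem~\ref{thm:B}. They lie in $\con(g)\cap\con(g\inv)$ by the proof of Proposition~\ref{prop:con}.

(2) Let $E(w)$ be the set of $\alpha\in\Delta$ with $\height(w^z\alpha)\to+\infty$ as $|z|\to\infty$. If $w$ has finite order, then so does $\tw$; the nub is then trivial and $E(w)$ is empty. In general, the heights of a sequence of roots tend to $+\infty$ if and only if the sequence eventually stays in each cofinite subset of $\Delta^+$. By \ref{R:inv}, this property is preserved by $W$. Hence $E(vw^mv\inv)=vE(w)$ for $v\in W$ and $m\geq1$. By Lemma~\ref{lem:straighten} and \ref{G:conj}, we may therefore assume that $w$ is straight. Then $E(w)=\Omega(w)$ by Lemma~\ref{lem:sign}, and Theorem~\ref{thm:B} applies. \qed

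\end{document}
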